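\documentclass{article}

\usepackage[a4paper,top=2cm,bottom=3cm,left=2.5cm,right=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[theorem]{Example}

\def\Z{\mathbb{Z}}
\def\BB{\boldsymbol{\mathcal{B}}}
\def\zz{\mathbf{z}}
\def\t{\mathbf{t}}
\DeclareMathOperator{\Fin}{Fin}
\DeclareMathOperator{\val}{val}
\newcommand{\floor}[1]{\lfloor #1 \rfloor}

\begin{document}

\title{A short proof of the finiteness property\\ for a class of Cantor real numeration systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider numeration systems given by a sequence of real bases $\BB=(\beta_n)_{n\geq1}$, $\beta_n>1$. Mas\'akov\'a, Pelantov\'a and Studeni\v{c}ov\'a proved that a periodic base whose expansions of 1 satisfy inequalities of Frougny--Solomyak type has the positive finiteness property, and that it has the finiteness property if these expansions are finite. We give a short proof of their theorem which needs nothing but the greedy algorithm. The remainders of the algorithm turn out to be the rounding errors in an integer recurrence with non-negative coefficients of sum at most 1, and this forces them to vanish. Addition and subtraction are treated together, and the argument also applies to non-periodic bases.
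\end{abstract}

\section{Introduction}\label{sec:intro}

In the numeration system introduced by R\'enyi~\cite{Renyi57}, the digits of a number $x\in[0,1)$ are produced by repeatedly multiplying by a real base $\beta>1$ and removing the integer part. If the multiplier is allowed to change from one step to the next, one obtains the Cantor real numeration systems of Caalim and Demegillo~\cite{CD20} and of Charlier and Cisternino~\cite{CC21}. A periodic sequence of multipliers is called an alternate base.

In all these systems, the sum or the difference of two numbers with finite expansions may have an infinite expansion. One speaks of Property (PF) when this never happens for sums, and of Property (F) when it happens neither for sums nor for differences. For a single base $\beta$, these properties go back to Frougny and Solomyak~\cite{FS92}. They proved (PF) whenever the digits of the expansion of 1 are non-increasing, and (F) if this expansion is also finite. Hollander~\cite{Hollander} studied finiteness through integer sequences defined by rounded linear recurrences. His approach developed into the theory of shift radix systems~\cite{ABBPT05,KT14}, where the counterpart of the Frougny--Solomyak condition is the monotonicity condition of Akiyama, Brunotte, Peth\H{o} and Thuswaldner~\cite{ABPT06}.

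The theorem of Frougny and Solomyak was extended to alternate bases by Mas\'akov\'a, Pelantov\'a and Studeni\v{c}ov\'a as the main result of~\cite{MPS}. Their proof builds on the method of~\cite{AFMP03}. It uses the lexicographic description of greedy expansions to set up rewriting rules for forbidden strings. It then constructs, by the Perron--Frobenius theorem, a weight which the rules do not increase, and deduces by compactness that rewriting stops. A further induction handles subtraction.

In this paper we prove the same theorem without any of these steps. In Section~\ref{sec:recurrence} we write the remainders of the greedy algorithm as the rounding errors of an integer recurrence. This is Hollander's idea, but we apply it to the partial sums of his sequence. In Section~\ref{sec:monotone} we observe that, for the bases in question, the recurrence then becomes an averaging process. As long as the remainders are non-zero, its local maxima must keep decreasing, which cannot go on forever. The works quoted above are cited for credit only, and none of their results is used in the proof.

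\section{Preliminaries}\label{sec:preliminaries}

\subsection{Greedy expansions and finiteness}

A \textit{Cantor real base} is a sequence $\BB=(\beta_n)_{n\geq1}$ of real numbers greater than 1 whose product diverges. We write $\{y\}=y-\floor{y}$. For $x\in[0,1]$, the \textit{greedy algorithm} defines digits $x_n$ and \textit{remainders} $r_n$ by
$$
r_0=x,\qquad x_{n+1}=\floor{\beta_{n+1}r_n},\qquad r_{n+1}=\{\beta_{n+1}r_n\}.
$$
The string $d_{\BB}(x)=x_1x_2x_3\cdots$ is the \textit{$\BB$-expansion} of $x$. Iterating $r_n=(x_{n+1}+r_{n+1})/\beta_{n+1}$, we get
\begin{equation}\label{eq:tail}
r_n=\sum_{m>n}\frac{x_m}{\beta_{n+1}\cdots\beta_m}\qquad\text{for } n\geq0 .
\end{equation}
A string is \textit{finite} if it has only finitely many non-zero terms. Thus $d_{\BB}(x)$ is finite exactly when $r_n=0$ for some $n$. Let $\Fin(\BB)$ be the set of $x\in[0,1)$ with finite $\BB$-expansion. The \textit{value} of a finite string $\zz=z_1z_2z_3\cdots$ of integers of arbitrary signs is $\val\zz=\sum_{m\geq1}z_m/(\beta_1\cdots\beta_m)$.

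\begin{definition}
The base $\BB$ has \textit{Property (PF)} if $x+y\in\Fin(\BB)$ whenever $x,y\in\Fin(\BB)$ and $x+y<1$. It has \textit{Property (F)} if, in addition, $x-y\in\Fin(\BB)$ whenever $x,y\in\Fin(\BB)$ and $x\geq y$.
\end{definition}

\subsection{Expansions of 1 and alternate bases}

For $i\geq1$, let $\t^{(i)}=t^{(i)}_1t^{(i)}_2t^{(i)}_3\cdots$ be the expansion of 1 in the shifted base $\BB^{(i)}=(\beta_n)_{n\geq i}$. If $\BB$ is purely periodic with period $p$, it is an \textit{alternate base}, and the upper index of $\t^{(i)}$ is read modulo $p$. An alternate base is a \textit{Parry alternate base} if all $\t^{(i)}$ are eventually periodic, and a \textit{simple Parry alternate base} if they are all finite.

\section{Main results}\label{sec:main}

Our aim is to prove the following statement, which is Theorem~3.2 of~\cite{MPS}.

\begin{theorem}[\cite{MPS}]\label{thm:main}
Let $\BB$ be an alternate base with period $p$, and suppose that
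\begin{equation}\label{eq:chains}
t_1^{(\ell)}\geq t_2^{(\ell-1)}\geq t_3^{(\ell-2)}\geq\cdots\qquad\text{for } \ell=1,\dots,p.
\end{equation}
Then $\BB$ is a Parry alternate base with Property (PF). If it is a simple Parry alternate base, then it has Property (F).
\end{theorem}

Periodicity serves only to make the chains~\eqref{eq:chains} constant from a common index on. We therefore take this as the hypothesis of a slightly more general theorem.

\begin{theorem}\label{thm:general}
Let $\BB$ be a Cantor real base and $d\geq1$ an integer such that
\begin{equation}\label{eq:monotone}
t_j^{(i+1)}\geq t_{j+1}^{(i)}\quad\text{for all } i,j\geq1,\qquad\text{with equality if } j>d.
\end{equation}
Let $\zz$ be a finite string of integers with $\val\zz\in[0,1)$. Then $\val\zz\in\Fin(\BB)$ in each of the following cases:
\begin{enumerate}
\item[(a)] all terms of $\zz$ are non-negative;
\item[(b)] the expansion $\t^{(1)}$ is finite.
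\end{enumerate}
\end{theorem}

Both theorems are proved in Section~\ref{sec:monotone}, using the single lemma of Section~\ref{sec:recurrence}.

\section{Recurrence for the remainders}\label{sec:recurrence}

In this section $\BB$ is an arbitrary Cantor real base. For $0\leq k\leq n$, define $\tau_{k,n}\in[0,1]$ by
$$
\tau_{k,k}=1,\qquad \tau_{k,n+1}=\{\beta_{n+1}\tau_{k,n}\}.
$$
For fixed $k$, these are the remainders of the number 1 in the base $\BB^{(k+1)}$. Our recurrence has as its coefficients the differences
$$
\lambda_{k,n}=\tau_{k+1,n}-\tau_{k,n},\qquad 0\leq k<n.
$$

\begin{lemma}\label{l:recurrence}
Let $\zz$ be a finite string of integers with $x=\val\zz\in[0,1)$, and let $r_n$ be the remainders of $x$. For $n\geq0$, put
$$
y_n=\sum_{m>n}\frac{z_m}{\beta_{n+1}\cdots\beta_m}
\qquad\text{and, recursively,}\qquad
u_n=\Bigl\lfloor y_n+\sum_{k=0}^{n-1}\lambda_{k,n}u_k\Bigr\rfloor .
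$$
Then for every $n\geq0$,
\begin{equation}\label{eq:recurrence}
u_n+r_n=y_n+\sum_{k=0}^{n-1}\lambda_{k,n}u_k .
\end{equation}
\end{lemma}

\begin{proof}
For $n=0$ we have $y_0=x=r_0$ and $u_0=0$. Assume that~\eqref{eq:recurrence} holds for $n$, and write $\beta=\beta_{n+1}$. Directly from the definitions, we have modulo 1
$$
\beta r_n\equiv r_{n+1},\qquad \beta y_n\equiv y_{n+1},\qquad
\beta\lambda_{k,n}\equiv\lambda_{k,n+1}\ \ (k<n),\qquad
-\beta\equiv1-\{\beta\}=\lambda_{n,n+1}.
$$
Since the $u_k$ are integers, multiplying~\eqref{eq:recurrence} by $\beta$ gives
$$
r_{n+1}\equiv\beta y_n+\sum_{k=0}^{n-1}\beta\lambda_{k,n}u_k-\beta u_n
\equiv y_{n+1}+\sum_{k=0}^{n}\lambda_{k,n+1}u_k \pmod 1 .
$$
As $r_{n+1}\in[0,1)$, it is the fractional part of the last expression. The integer part of that expression is $u_{n+1}$, so~\eqref{eq:recurrence} holds for $n+1$.
\end{proof}

\section{Bases with monotone expansions of 1}\label{sec:monotone}

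We now show that under~\eqref{eq:monotone} the sum in~\eqref{eq:recurrence} is a weighted average of the last $d$ terms, with total weight at most 1.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Apply~\eqref{eq:tail} to the number 1 in the bases $\BB^{(k+2)}$ and $\BB^{(k+1)}$. For $0\leq k<n$, this gives
$$
\lambda_{k,n}=\sum_{m>n}\frac{t^{(k+2)}_{m-k-1}-t^{(k+1)}_{m-k}}{\beta_{n+1}\cdots\beta_m}.
$$
By~\eqref{eq:monotone} with $i=k+1$ and $j=m-k-1\geq n-k$, all numerators are non-negative, and they all vanish if $n-k>d$. Moreover, the sum of $\lambda_{k,n}$ over $k$ telescopes. Hence
\begin{equation}\label{eq:weights}
\lambda_{k,n}\geq0,\qquad \lambda_{k,n}=0\ \text{ if } k<n-d,\qquad
\sum_{k=0}^{n-1}\lambda_{k,n}=1-\tau_{0,n}\leq1 .
\end{equation}
Take $y_n,u_n,r_n$ as in Lemma~\ref{l:recurrence}. Choose $N\geq d$ such that $y_n=0$ for $n\geq N$ and, in case (b), also $\tau_{0,n}=0$ for $n\geq N$. Then~\eqref{eq:recurrence} becomes
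\begin{equation}\label{eq:average}
u_n+r_n=\sum_{k=n-d}^{n-1}\lambda_{k,n}u_k\qquad\text{for } n\geq N .
\end{equation}

We may assume that all $u_n$ are non-negative. In case (a), this follows by induction from their definition, because $y_n\geq0$ and $\lambda_{k,n}\geq0$. In case (b), the coefficients in~\eqref{eq:average} have sum 1, so~\eqref{eq:average} remains true when the same integer is added to every $u_n$. We choose this integer so that $u_0,\dots,u_{N-1}\geq0$. For $n\geq N$, the number $u_n$ is the integer part of the right-hand side of~\eqref{eq:average}, and so it is non-negative by induction.

Suppose that $r_n>0$ for all $n$. Then~\eqref{eq:weights} and~\eqref{eq:average} give
$$
0\leq u_n<\max\{u_{n-d},\dots,u_{n-1}\}\qquad\text{for } n\geq N .
$$
Thus, if $n\geq N$ and $u_{n-d},\dots,u_{n-1}$ are at most $M\in\Z$, then $u_n,\dots,u_{n+d-1}$ are at most $M-1$. Repeating this, we reach a negative term, a contradiction. Therefore $r_n=0$ for some $n$, that is, $\val\zz\in\Fin(\BB)$.
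\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The $p$ chains~\eqref{eq:chains} are non-increasing sequences of non-negative integers, so there is $d\geq1$ such that each is constant from its $(d+1)$-st term on. The digits $t_j^{(i+1)}$ and $t_{j+1}^{(i)}$ are the $j$-th and $(j+1)$-st terms of the chain with $\ell\equiv i+j \pmod p$. Hence~\eqref{eq:monotone} holds. Using its equality case $p$ times, we obtain $t^{(i)}_{j+p}=t^{(i+p)}_j=t^{(i)}_j$ for $j>d$, so $\BB$ is a Parry alternate base.

Let $x,y\in\Fin(\BB)$. The digit-wise sum of $d_{\BB}(x)$ and $d_{\BB}(y)$ is a finite string of non-negative integers with value $x+y$, so case (a) of Theorem~\ref{thm:general} gives (PF). Their digit-wise difference is a finite string of integers with value $x-y$, so case (b) gives (F) when $\BB$ is a simple Parry alternate base.
\end{proof}

\begin{example}\label{ex:1}
Take the base $\BB=(\beta_1,\beta_2)=\bigl(\frac{1+\sqrt{13}}2,\frac{5+\sqrt{13}}6\bigr)$, which is used as an example in~\cite{CC21} and~\cite{MPS}. Here $\t^{(1)}=201\,0^\omega$ and $\t^{(2)}=11\,0^\omega$, where $0^\omega$ is the infinite string of zeros. Condition~\eqref{eq:monotone} holds with $d=3$, and~\eqref{eq:average} reads
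$$
u_n+r_n=\begin{cases}
(3-\beta_1)\,u_{n-1}+(\beta_1-2)\,u_{n-2}&\text{for odd } n,\\[1mm]
(1-\beta_1^{-1})\,u_{n-1}+\beta_1^{-1}\,u_{n-3}&\text{for even } n.
\end{cases}
$$
For $\zz=0002\,0^\omega$ we have $u_0=u_1=u_2=0$ and $u_3=\floor{2/\beta_2}=1$, and we can take $N=4$. The recurrence gives $u_4=u_5=u_6=0$ and
$$
r_4=1-\beta_1^{-1},\qquad r_5=\beta_1-2,\qquad r_6=\beta_1^{-1},\qquad r_7=0 .
$$
Indeed, $d_{\BB}(\val\zz)=0010101\,0^\omega$.
\end{example}

\section{Comments}

The proof also bounds the length of the resulting expansion. Let $M=\max\{u_{N-d},\dots,u_{N-1}\}$, taken after the $u_n$ have been made non-negative. Either a remainder vanishes before the index $N+dM$, or the $d$ terms preceding $u_{N+dM}$ are all zero. In both cases $r_{N+dM}=0$, so all digits after position $N+dM$ are zero. In Example~\ref{ex:1} this bound equals 7 and is attained.

\medskip
Let us make precise what is borrowed from earlier work. Put $c_k=u_{k-1}-u_k$. Summation by parts turns~\eqref{eq:recurrence} into
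$$
r_n=y_n+\sum_{k=1}^{n-1}\tau_{k,n}c_k+c_n\qquad\text{for } n\geq1 .
$$
For a constant base with a finite expansion of 1, and for large $n$, the condition $0\leq r_n<1$ is the recurrence of a shift radix system for the integers $c_n$. Lemma~\ref{l:recurrence} is thus a position-dependent form of the correspondence found by Hollander~\cite{Hollander}, and a similar computation modulo 1 appears in~\cite[Section~2.1]{KT14}. Differences of shifted expansions of 1, which are the numerators in our formula for $\lambda_{k,n}$, also occur in the rewriting rules of~\cite{MPS}. The simplification comes from working with $u_n$ instead of $c_n$. The maximum of $d$ consecutive terms then replaces the weight function of~\cite{MPS}, and it does not depend on the base.

\medskip
Finally, Theorem~\ref{thm:general} covers bases outside the scope of Theorem~\ref{thm:main}.

\begin{example}
Let $(a_n)_{n\geq1}$ be any sequence of positive integers, and let $\beta_n$ be the continued fraction $[a_n;a_{n+1},a_{n+2},\dots]$. Then $\beta_n=a_n+1/\beta_{n+1}$, so $\beta_n\beta_{n+1}>2$ and $\t^{(n)}=a_n1\,0^\omega$. Condition~\eqref{eq:monotone} holds with $d=2$. Hence this base, which is a version of the classical Ostrowski numeration, has Property (F) whether or not $(a_n)_{n\geq1}$ is periodic.
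\end{example}

\begin{thebibliography}{99}

\bibitem{ABBPT05}
S.~Akiyama, T.~Borb\'ely, H.~Brunotte, A.~Peth\H{o}, and J.~M. Thuswaldner, \emph{Generalized radix representations and dynamical systems I}, Acta Math. Hungar., 108 (2005), pp.~207--238.

\bibitem{ABPT06}
S.~Akiyama, H.~Brunotte, A.~Peth\H{o}, and J.~M. Thuswaldner, \emph{Generalized radix representations and dynamical systems II}, Acta Arith., 121 (2006), pp.~21--61.

\bibitem{AFMP03}
P.~Ambro\v{z}, C.~Frougny, Z.~Mas\'akov\'a, and E.~Pelantov\'a, \emph{Arithmetics on number systems with irrational bases}, Bull. Belg. Math. Soc. Simon Stevin, 10 (2003), pp.~641--659.

\bibitem{CD20}
J.~Caalim and S.~Demegillo, \emph{Beta Cantor series expansion and admissible sequences}, Acta Polytech., 60 (2020), pp.~214--224.

\bibitem{CC21}
\'E.~Charlier and C.~Cisternino, \emph{Expansions in Cantor real bases}, Monatsh. Math., 195 (2021), pp.~585--610.

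\bibitem{FS92}
C.~Frougny and B.~Solomyak, \emph{Finite beta-expansions}, Ergodic Theory Dynam. Systems, 12 (1992), pp.~713--723.

\bibitem{Hollander}
M.~Hollander, \emph{Linear numeration systems, finite beta expansions, and discrete spectrum of substitution dynamical systems}, PhD thesis, University of Washington, 1996.

\bibitem{KT14}
P.~Kirschenhofer and J.~M. Thuswaldner, \emph{Shift radix systems -- a survey}, RIMS K\^oky\^uroku Bessatsu, B46 (2014), pp.~1--59.

\bibitem{MPS}
Z.~Mas\'akov\'a, E.~Pelantov\'a, and K.~Studeni\v{c}ov\'a, \emph{Finiteness property in Cantor real numeration systems}, arXiv:2302.10708 (2023).

\bibitem{Renyi57}
A.~R\'enyi, \emph{Representations for real numbers and their ergodic properties}, Acta Math. Acad. Sci. Hungar., 8 (1957), pp.~477--493.

\end{thebibliography}

\end{document}
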